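\documentclass[leqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\pcom}{^{\wedge}_p}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fun}{Fun}
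\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coc}{Coc}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\title[Maps between classifying spaces]{Maps between classifying spaces of $p$-local compact groups and of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map between classifying spaces of $p$-local compact groups need not come from a functor between linking systems, and a map between classifying spaces of compact Lie groups need not come from a homomorphism. We show that in both cases every map comes from a cocycle on a finite dimensional acyclic space, and we determine when two cocycles give homotopic maps. This provides a notion of morphism of $p$-local compact groups for which the classifying space functor is fully faithful. For $p$-local finite groups, maps are classified by finite combinatorial data. For compact Lie groups, every map $BG\to BH$ is induced by a smooth cocycle $G\times\R^n\to H$.
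\end{abstract}

\maketitle

The $p$-local compact groups of Broto, Levi and Oliver \cite{BLO2,BLO3} are algebraic models for a class of spaces that includes the $p$-completed classifying spaces of compact Lie groups. The theory describes these spaces and the equivalences between them, but it has lacked an algebraic counterpart of an arbitrary map. Gonz\'alez and Levi \cite{GL} draw attention to this gap. Their own work treats self equivalences, which they lift to a Robinson amalgam, a group acting on a tree. For compact Lie groups the problem is older. Since Sullivan's construction of unstable Adams operations \cite{Su} it has been known that homomorphisms $G\to H$ do not account for all maps $BG\to BH$. This paper gives one answer to both problems. The source is made to act on a finite dimensional acyclic space, and homomorphisms are replaced by cocycles for the action.

We first fix some terminology. A $p$-local compact group $\g=(S,\FF,\LL)$ consists of a saturated fusion system $\FF$ over a discrete $p$-toral group $S$ and a centric linking system $\LL$. Its classifying space is $B\g=|\LL|\pcom$. Let $X$ be a functor from a small category $\CC$ to posets. The Grothendieck construction $\CC\ltimes X$ has objects $(P,x)$ with $x\in X(P)$, and its morphisms $(P,x)\to(Q,y)$ are the $\varphi\colon P\to Q$ with $\varphi x\le y$.

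A \emph{cocycle} from $\CC$ to a category $\DD$ is a pair $(X,c)$, where the posets $X(P)$ are $\Fp$-acyclic and of bounded dimension, and $c\colon\CC\ltimes X\to\DD$ is a functor. A morphism $(X,c)\to(X',c')$ consists of natural transformations $u\colon X\to X'$ and $c\Rightarrow c'\circ(\CC\ltimes u)$. This defines a category $\Coc(\CC,\DD)$. Two cocycles are \emph{equivalent} if they lie in the same component of it. The left arrow in
\[|\CC|\longleftarrow|\CC\ltimes X|\xrightarrow{\ |c|\ }|\DD|\]
is a mod $p$ equivalence, so a cocycle induces a homotopy class $f_{X,c}\colon|\CC|\to|\DD|\pcom$.

\begin{Th}\label{A}
Let $\g=(S,\FF,\LL)$ and $\g'=(S',\FF',\LL')$ be $p$-local compact groups. The assignment $(X,c)\mapsto f_{X,c}$ extends to a weak equivalence
\[|\Coc(\LL,\LL')|\longrightarrow\Map(B\g,B\g').\]
Cocycles can be composed, and $\g\mapsto B\g$ is a fully faithful functor from the category of $p$-local compact groups and equivalence classes of cocycles to the homotopy category.
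\end{Th}

When the Sylow subgroups are finite, a finite amount of data is enough. Call $(X,c)$ a \emph{finite $n$-cocycle} if every $X(P)$ is finite, and the fixed poset $X(P)^Q$ has vanishing reduced mod $p$ homology in degrees $\le n$ for every $p$-subgroup $Q\le\Aut(P)$. Morphisms and equivalence are defined as before.

\begin{Th}\label{B}
Let $\g$ and $\g'$ be $p$-local finite groups, and let $n\ge 2\log_p|S|+3$. Then $[B\g,B\g']$ is in natural bijection with the set of equivalence classes of finite $n$-cocycles from $\LL$ to $\LL'$.
\end{Th}

For compact Lie groups no completion is needed. A \emph{Euclidean cocycle} from $G$ to $H$ is a smooth action of $G$ on some $\R^n$, with finitely many orbit types, together with a smooth map
\[c\colon G\times\R^n\to H,\qquad c(gg',x)=c(g,g'x)\,c(g',x).\]
The rule $g(x,h)=(gx,c(g,x)h)$ makes $\R^n\times H$ a $G$-equivariant principal $H$-bundle. Its Borel construction is classified by a map $BG\simeq EG\times_G\R^n\to BH$. The case $n=0$ is that of a homomorphism.

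\begin{Th}\label{C}
Let $G$ and $H$ be compact Lie groups. Every map $BG\to BH$ is, up to homotopy, induced by a Euclidean cocycle. Two Euclidean cocycles induce homotopic maps if and only if their bundles are both equivariant pullbacks of the bundle of a third.
\end{Th}

The content of these statements lies in the finiteness conditions. For example, Theorem \ref{C} is a tautology if $EG$ is allowed in place of $\R^n$. As it stands, for a finite $p$-group $G$ it implies by Smith theory that every map $BG\to BH$ comes from a homomorphism. This is a theorem of Dwyer and Zabrodsky \cite{DZ}, and it is one of our inputs. The conditions cannot be strengthened to finite acyclic posets or to discs (Examples \ref{ex1} and \ref{ex2}). The theorems say what the maps are; listing them for a given pair of groups remains a separate problem.

Earlier descriptions of maps restrict the source or the target, or else stabilise. Homomorphisms account for all maps when the source is $p$-toral \cite{DZ,No,BLO3}, and when the target is a finite extension of a torus \cite{Re}. Jackowski, McClure and Oliver \cite{JMO} developed an obstruction theory for the general case, and used it to classify self maps for connected simple groups. Grothendieck groups of vector bundles were computed in \cite{JO,CCM}. Castellana and Libman \cite{CL} realise fusion preserving homomorphisms after replacing the target by a wreath product. The work closest to Theorem \ref{C} is Oliver's construction, for finite groups and in the stable range, of equivariant vector bundles over contractible complexes \cite{Ol}.

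Our method is to pull a given map back to a space with acyclic fixed point sets, and then to approximate that space by a finite dimensional one. Several of the ideas are borrowed. Acyclic fibres go back to Dror \cite{Dr}, and the truncation of cell complexes to Wall \cite{Wa}. Making fixed sets acyclic one subgroup at a time is the method of \cite{JMO,Ol}. Categories of cocycles appear in abstract homotopy theory in \cite{Ja}.

Section 1 collects the known results we use and proves a truncation lemma. Theorem \ref{A} is proved in Section 2, Theorem \ref{B} in Section 3, and Theorem \ref{C} in Section 4. Section 5 gives some consequences and two examples.

\section{Background on linking systems and mapping spaces}

We write $|\CC|$ for the nerve of a category or for its realisation, and $\bb K$ for a group $K$ regarded as a category. Nerves of large categories are formed in a larger universe. Completion is that of \cite{BK}. Acyclic spaces are nonempty, and \emph{$n$-acyclic} means that reduced mod $p$ homology vanishes in degrees $\le n$. We use two standard facts, in which $k$ is $\Z$, $\Q$ or $\Fp$.
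\begin{enumerate}
\item[(H1)] A $k$-homology equivalence to a simply connected space has $k$-acyclic homotopy fibre.
\item[(H2)] An objectwise $k$-homology equivalence of diagrams induces an equivalence on derived mapping spaces into any diagram of $H_*(-;k)$-local spaces.
\end{enumerate}
Completions at $p$ are local for $\Fp$. Disjoint unions of simply connected spaces are local for $\Z$, and simply connected rational spaces are local for $\Q$.

\subsection{Linking systems}
Let $\g=(S,\FF,\LL)$ be a $p$-local compact group, with structure maps $\varepsilon\colon N_S(P,Q)\to\Mor_\LL(P,Q)$. We need the following properties, from \cite{BLO3} and \cite[Appendix A]{BLO6}.
\begin{enumerate}
\item[(L1)] Every morphism in $\LL$ is a monomorphism and an epimorphism, and is an isomorphism followed by an inclusion $\varepsilon(1)$. Endomorphisms are invertible.
\item[(L2)] The group $\varepsilon(P)$ is normal of finite index in $\Aut_\LL(P)$. If $P$ is fully normalised, then $\varepsilon(N_S(P))/\varepsilon(P)$ is a Sylow $p$-subgroup of the quotient.
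\item[(L3)] Let $\varphi\colon P\to P'$ be an isomorphism, and let $P\trianglelefteq R\le S$ and $P'\trianglelefteq R'\le S$ satisfy $\varphi\varepsilon(R)\varphi^{-1}\le\varepsilon(R')$. Then $\varphi$ extends to a morphism $R\to R'$.
\item[(L4)] There is a full subcategory $\LL^\bullet\subseteq\LL$, with finitely many isomorphism classes of objects, whose inclusion has a left adjoint.
\item[(L5)] The space $|\LL|$ is $p$-good, and $\pi_1(B\g)$ is a finite $p$-group.
\end{enumerate}

\begin{defi}\label{source}
A small category $\CC$ is a \emph{source category} if all its morphisms are monomorphisms, all its endomorphisms are invertible, and there are integers $\ell$ and $b$ such that:
\begin{enumerate}[(i)]
\item every chain of composable non-isomorphisms has length at most $\ell$;
\item every automorphism group is countable and locally finite, and has a normal $p$-subgroup whose index is finite and not divisible by $p^{b+1}$.
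\end{enumerate}
A small category $\DD$ is a \emph{target category} if, for every finite $p$-group $Q$, all homotopy fibres of the map
\[|\Fun(\bb Q,\DD)|\longrightarrow\Map(BQ,|\DD|\pcom)\]
are $\Fp$-acyclic.
\end{defi}

By (L1), (L2) and (L4), $\LL^\bullet$ is a source category. If $S$ is finite, then $\LL$ is a source category with $\ell=b=\log_p|S|$.

\begin{prop}\label{target}
Let $\DD$ be a centric linking system, or the category $\bb H$ of a finite group. Then $\DD$ is a target category. If $\DD$ is finite, then $\Map(BQ,|\DD|\pcom)$ has finite homotopy groups for every finite $p$-group $Q$.
\end{prop}

\begin{proof}
Suppose $\DD=\LL$. An object of $\Fun(\bb Q,\LL)$ is a pair $(P,\alpha)$ with $\alpha\colon Q\to\Aut_\LL(P)$. Let $\LL_Q$ be the full subcategory of pairs with $\alpha(Q)\le\varepsilon(P)$. The natural map $|\LL_Q|\pcom\to\Map(BQ,B\g)$ is an equivalence \cite[Section 6]{BLO3}. Each component of its target is the classifying space of a centraliser $p$-local compact group; see \cite[Section 5]{Go}, and \cite[Theorem 6.3]{BLO2} for finite $S$.

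By (L5), each component is therefore $p$-complete, with a finite $p$-group $\pi$ as fundamental group. Hence $|\LL_Q|$ is $p$-good \cite[I.5.2]{BK}, and $|\LL_Q|\to\Map(BQ,B\g)$ is a mod $p$ equivalence. Since $\Fp[\pi]$ is an iterated extension of trivial modules, the map remains a mod $p$ equivalence when pulled back to universal covers. By (H1) its homotopy fibres are acyclic.

It now suffices to show that $\LL_Q\subseteq\Fun(\bb Q,\LL)$ has a left adjoint. By (L2), every object is isomorphic to a pair $(P,\alpha)$ with $\alpha(Q)=\varepsilon(Q_1)$ for some $Q_1\le N_S(P)$. Let $Q$ act on $PQ_1$ through $Q_1$. This gives an object of $\LL_Q$, and the inclusion $P\to PQ_1$ is $Q$-equivariant.

Let $\varphi\colon(P,\alpha)\to(P',\alpha')$ be a morphism, where $\alpha'(Q)=\varepsilon(Q_2)$ with $Q_2\le P'$. Write it as an isomorphism $\varphi_0\colon P\to P''$ followed by an inclusion. Equivariance implies that $Q_2$ normalises $P''$, and that $\varphi_0$ conjugates $\varepsilon(PQ_1)$ onto $\varepsilon(P''Q_2)$. By (L3), $\varphi$ extends to a morphism $PQ_1\to P'$. The extension is unique and equivariant, because $P\to PQ_1$ is an epimorphism. This is the required universal property.

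For $\DD=\bb H$ the argument of the second paragraph applies to the equivalence $\coprod_{\rho\in\Rep(Q,H)}BC_H(\rho)\pcom\simeq\Map(BQ,BH\pcom)$ of \cite[Proposition 2.1]{BL}.

Finally, the classifying space of a $p$-local finite group has finite homotopy groups. Indeed, its universal cover is again such a classifying space \cite{BCGLO}, and so is stably a retract of the classifying space of a finite $p$-group \cite[Section 5]{BLO2}.
\end{proof}

\subsection{Compact Lie groups}
A compact Lie group is \emph{$p$-toral} if its identity component is a torus and its group of components is a $p$-group. The trivial group counts as a torus. In a compact Lie group, every $p$-toral subgroup lies in a maximal one, and the maximal ones are conjugate. For all but finitely many $p$ they are the maximal tori \cite[Appendix]{JMO}.

\begin{thm}\label{DZN}
Let $H$ be a compact Lie group.
\begin{enumerate}[\rm(a)]
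\item {\rm\cite[Theorem 1.1]{DZ}} For a finite $p$-group $\pi$, the natural map
\[\coprod_{\rho\in\Rep(\pi,H)}BC_H(\rho)\longrightarrow\Map(B\pi,BH)\]
is bijective on $\pi_0$ and $\pi_1$, and is a mod $p$ equivalence on universal covers. Hence its homotopy fibres are $\Fp$-acyclic.
\item {\rm\cite{No}, \cite[Theorem 3.2]{JMO}} Let $T$ be a torus and let $H$ be connected. Then $\Rep(T,H)\to[BT,BH]$ is bijective, and $BC_H(\rho)\pcom\to\Map(BT,BH\pcom)_{B\rho}$ is an equivalence for all $p$ and $\rho$.
\end{enumerate}
\end{thm}

\subsection{Truncating cell complexes}
Let $\oo$ be a small category. An \emph{$\oo$-space} is a contravariant functor from $\oo$ to spaces, and a \emph{free cell} is an $\oo$-space $\oo(-,O)\times D^i$. A $k\oo$-module is \emph{free} if it is a sum of modules $k[\oo(-,O)]$. A chain complex has \emph{projective dimension at most $m$} if it is quasi-isomorphic to a complex of projectives in degrees $0,\dots,m$.

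\begin{lmm}\label{wall}
Let $k$ be $\Z$ or $\Fp$. Let $A\to F$ be a map of $\oo$-spaces, with every $F(O)$ nonempty and connected. Suppose that the relative chain complex $C_*(F,A;k)$ has projective dimension at most $m$, where $m\ge1$. Then there is a factorisation $A\to V\to F$, in which $V$ is obtained from $A$ by attaching free cells of dimension at most $m+1$, and $V\to F$ is objectwise an $m$-connected $k$-homology equivalence.
\end{lmm}

\begin{proof}
We may assume that $(F,A)$ is a relative CW complex with free cells. Let $C$ be its cellular chain complex, and put $B_m=\partial C_{m+1}$. Then $H_i(C)=0$ for $i>m$. Also $H^{m+1}(C;B_m)=0$, so the cocycle $\partial\colon C_{m+1}\to B_m$ is a coboundary. This says that $B_m$ is a retract of $C_m$, so it is projective.

By the Eilenberg swindle there is a free module $E$ such that $B_m\oplus E$ is free. For each basis element of $E$, wedge a free $(m+1)$-disc onto $F$, with one cell in each of the dimensions $m$ and $m+1$. We may thus assume that $B_m$ is free, with basis elements $\partial a_j$ for certain $a_j\in C_{m+1}(O_j)$.

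The skeleton $F^{(m)}(O_j)$ is connected, so $a_j$ is represented by a map of pairs $(D^{m+1},S^m)\to(F^{(m+1)}(O_j),F^{(m)}(O_j))$. Attach free cells to $F^{(m)}$ along these maps to obtain $V$. The chain complex of $(V,A)$ is $B_m\to C_m\to\dots\to C_0$, and it maps quasi-isomorphically to $C$.
\end{proof}

\section{Cocycles on linking systems}

Throughout this section $\CC$ is a source category, with $\ell$ and $b$ as in Definition \ref{source}, and $d=\ell+b+3$. A \emph{diagram} is a covariant functor from $\CC$ to simplicial sets. It is \emph{bounded} if the dimensions of its values are bounded.

For $K\le\Aut(P)$, let $O_{P,K}$ be the set valued diagram $\CC(P,-)/K$. Let $\oo$ be the category of the diagrams $O_{P,Q}$ with $Q$ a finite $p$-group, and all natural maps between them. A diagram $A$ defines an $\oo$-space $\Phi A$ by
\[\Phi A(O_{P,Q})=\Map(O_{P,Q},A)=A(P)^Q.\]
The objects $O_{P,1}$ span a copy of $\CC^{\mathrm{op}}$, on which $\Phi A$ restricts to $A$.

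\begin{lmm}\label{pd}
If $A$ is a diagram of sets, then the $\Fp\oo$-module $\Fp[\Phi A]$ has projective dimension at most $d$. In particular this holds for the constant module $\Fp$. If $A$ is any bounded diagram, then $C_*(\Phi A;\Fp)$ has finite projective dimension.
\end{lmm}

\begin{proof}
\textbf{Step 1.} (Orbits) Let $A=O_{P,K}$, with $K$ any subgroup of $\Aut(P)$. The quotient $\bar K$ of $K$ by some normal $p$-subgroup is finite, with Sylow $p$-subgroups of order at most $p^b$. Higher limits of $\Fp$-modules over the $p$-orbit category of $\bar K$ vanish above degree $b$ \cite{Gr}. Apply Lemma \ref{wall} to the map $\emptyset\to *$ over that category, with $m=b+1$. We obtain a $\bar K$-complex $D$ of dimension at most $b+2$. Its isotropy groups are $p$-groups, and every $p$-subgroup has an $\Fp$-acyclic fixed set.

The group $K$ is an increasing union of a sequence of finite subgroups, so it acts with finite stabilisers on the tree $T$ of their cosets. Put $E=D\times T$. The isotropy groups of $E$ are finite $p$-groups, and $E^Q$ is $\Fp$-acyclic for each finite $p$-subgroup $Q\le K$.

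Since morphisms are monomorphisms, $K$ acts freely on each set $\CC(P,P')$. Suppose that a finite $p$-group $Q\le\Aut(P')$ fixes $\varphi K$. Then $q\varphi=\varphi\theta(q)$ defines a homomorphism $\theta\colon Q\to K$, and the fibre of $(\CC(P,P')\times_KE)^Q$ over $\varphi K$ is $E^{\theta(Q)}$. So the cellular chains of $\Phi(\CC(P,-)\times_KE)$ form a free resolution of $\Fp[\Phi A]$, of length at most $b+3$.

\smallskip\noindent
\textbf{Step 2.} (Diagrams of sets) Let $\widetilde A(P)$ be the poset of isomorphism classes of pairs $(\varphi\colon P'\to P,\ a\in A(P'))$. Here $(\varphi,a)\le(\psi,a')$ if $\varphi=\psi\chi$ and $\chi a=a'$ for some $\chi$. The natural map $\widetilde A(P)\to A(P)$ sends $(\varphi,a)$ to $\varphi a$, and its fibre over $a$ has greatest element $(\mathrm{id},a)$. The same is true after taking fixed points. Hence the normalised chains of $\Phi|\widetilde A|$ form a resolution of $\Fp[\Phi A]$, of length at most $\ell$.

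A morphism $\varphi\colon P'\to P$ maps the elements below $(\mathrm{id},a)$ bijectively onto the elements below $(\varphi,a)$. So the diagram of strictly increasing chains of length $j$ in $\widetilde A$ is
\[\coprod_{[P']}\CC(P',-)\times_{\Aut(P')}\Omega_j(P'),\]
where $\Omega_j(P')$ is the set of such chains in $\widetilde A(P')$ that end at a maximal element. This is a disjoint union of orbits $O_{P',K}$. Step 1 now gives the bound $\ell+b+3$.

\smallskip\noindent
\textbf{Step 3.} (Bounded diagrams) The module of normalised $j$-chains of $\Phi A$ is a direct summand of $\Fp[\Phi A_j]$, and it vanishes for large $j$.
\end{proof}

\begin{lmm}\label{copy}
Let $A\to U$ be a map of diagrams. Let $\Phi A\to V\to\Phi U$ be a factorisation in which $(V,\Phi A)$ is a finite dimensional relative CW complex with free cells. Then there are a factorisation $A\to A'\to U$ and a weak equivalence $V\to\Phi A'$, compatible up to homotopy with the maps to $\Phi U$. The diagram $A'$ is obtained from $A$ by attaching, for each free $i$-cell of type $O$, one copy of $O\times\Sd^r\Delta^i$ for some $r$.
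\end{lmm}

\begin{proof}
Suppose that $A'$ has been constructed for the $(i-1)$-skeleton. An $i$-cell of type $O_{P,Q}$ gives compatible maps $S^{i-1}\to A'(P)^Q$ and $D^i\to U(P)^Q$. By simplicial approximation, applied through the fibrant replacement $\mathrm{Ex}^\infty$, this pair is homotopic to a compatible pair of simplicial maps on $\Sd^r\partial\Delta^i\subseteq\Sd^r\Delta^i$. Use these to attach $O_{P,Q}\times\Sd^r\Delta^i$ over $U$. Fixed points preserve pushouts along monomorphisms, so the effect on $\Phi A'$ is to attach the given free cell, up to homotopy.
\end{proof}

Lemmas \ref{wall}, \ref{pd} and \ref{copy} together give the following.

\begin{cor}\label{factor}
Let $A\to U$ be a map of diagrams with $A$ bounded. Suppose that $\Phi A\to\Phi U$ factors through an objectwise $\Fp$-acyclic $\oo$-space. Then $A\to U$ factors through a bounded, objectwise $\Fp$-acyclic diagram. \qed
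\end{cor}

We pass from simplicial sets to posets by results of Thomason \cite{T2}. For a simplicial set $Y$, the fundamental category $\Pos(Y)$ of $\Sd^2Y$ is a poset, namely the poset of nondegenerate simplices of $\Sd Y$. The natural maps
\[Y\longleftarrow\Sd^2Y\longrightarrow|\Pos(Y)|\]
are weak equivalences. By adjunction, a map from $Y$ to the nerve of a category $\mathcal R$ determines a functor $\Pos(Y)\to\mathcal R$, compatibly with these maps. The construction preserves finiteness, does not increase dimension, and commutes with fixed points of group actions.

Now let $\DD$ be a target category, and let $B=|\DD|\pcom$, a Kan complex. Define covariant functors on $\CC$ by
\[R(P)=\Fun(P\dn\CC,\DD),\qquad M(P)=\Map(|P\dn\CC|,B).\]
There is a natural map $|R|\to M$. Functors $c\colon\CC\ltimes X\to\DD$ correspond bijectively to natural maps $\hat c\colon X\to R$, by the formula
\[\hat c(x)(\varphi\colon P\to P')=c(P',\varphi x).\]
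Similarly, maps of diagrams $A\to M$ correspond to maps $\hocolim_\CC A\to B$. The composite $|X|\to|R|\to M$ corresponds to the map induced by $c$, under the equivalence $\hocolim_\CC|X|\to|\CC\ltimes X|$ of \cite{T1}.

A map $f\colon|\CC|\to B$ gives a map of diagrams $*\to M$. Let $F_f$ be the homotopy fibre of $|R|\to M$ over it, formed objectwise with the usual path space. It has the following property.
\begin{enumerate}
\item[$(*)$] A map $A\to|R|$ lifts to $F_f$ if and only if the associated map $\hocolim_\CC A\to B$ is homotopic to the projection to $|\CC|$ followed by $f$.
\end{enumerate}
In particular, a cocycle $(X,c)$ induces $f$ exactly when $|\hat c|$ lifts to $F_f$.

\begin{lmm}\label{fibre}
For a finite $p$-group $Q\le\Aut(P)$, the map $|R(P)|^Q\to M(P)^Q$ is equivalent to $|\Fun(\bb Q,\DD)|\to\Map(BQ,B)$. Hence $\Phi F_f$ is objectwise $\Fp$-acyclic.
\end{lmm}

\begin{proof}
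Let $i\colon\mathcal EQ\to P\dn\CC$ be the inclusion of the full subcategory on the elements of $Q$. These objects are initial, and $Q$ acts freely on the objects of $P\dn\CC$. So we may choose an equivariant retraction $r$ on objects. It extends uniquely to a functor, and there is a unique natural transformation $ir\Rightarrow\mathrm{id}$, which is equivariant. Therefore restriction to $\mathcal EQ/Q\cong\bb Q$ is a homotopy equivalence on both $|R(P)|^Q$ and $M(P)^Q$. The last statement follows because $F_f(P)^Q$ is a homotopy fibre of the given map.
\end{proof}

\begin{prop}\label{pi0}
The assignment $(X,c)\mapsto f_{X,c}$ is a bijection $\pi_0\Coc(\CC,\DD)\to[|\CC|,B]$.
\end{prop}

\begin{proof}
A morphism of cocycles gives a homotopy between the induced maps, so the assignment is well defined. Fix $f$. By Lemma \ref{fibre} and Corollary \ref{factor} there is a map $A\to F_f$ with $A$ bounded and objectwise acyclic. The resulting map $\Pos(A)\to R$ is a cocycle, and by $(*)$ it induces $f$.

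Suppose that $(X_0,c_0)$ and $(X_1,c_1)$ both induce $f$. By $(*)$ we obtain a map $|X_0|\amalg|X_1|\to F_f$. By Corollary \ref{factor} it factors through a bounded acyclic diagram $A$. The maps
\[X_0\longleftarrow\Pos|X_0|\longrightarrow\Pos(A)\longleftarrow\Pos|X_1|\longrightarrow X_1\]
commute with the maps to $R$, so they are morphisms of cocycles.
\end{proof}

Let $I$ be a category. A cocycle from $\CC\times I$ to $\DD$ is the same as a functor $I\to\Coc(\CC,\DD)$ whose values have uniformly bounded dimension. Morphisms of such cocycles are natural transformations. The construction of the induced map does not use the bound on dimension. Applying it to the identity functor of $\Coc(\CC,\DD)$ and taking the adjoint, we obtain
\[\Theta\colon|\Coc(\CC,\DD)|\longrightarrow\Map(|\CC|,B).\]

\begin{thm}\label{general}
For every source category $\CC$ and every target category $\DD$, the map $\Theta$ is a weak equivalence.
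\end{thm}

\begin{proof}
If $I$ is a finite dimensional poset, then $\CC\times I$ is a source category, so Proposition \ref{pi0} applies to it. Taking $I$ to be a point shows that $\Theta$ is bijective on components.

Let $j\ge1$. An element of the kernel of $\pi_j\Theta$ is freely represented by a functor $z$ from a finite poset $I$ with $|I|\cong S^j$. The cocycle $z$ on $\CC\times I$ induces the same map as a constant functor does. So $z$ is connected to a constant functor by natural transformations, and the element is trivial.

Given $f$, choose $I$ so that $|I|$ is a wedge of $j$-spheres, with a map $|I|\to\Map(|\CC|,B)_f$ that is surjective on $\pi_j$. Up to free homotopy this map factors through $\Theta$. Hence $\pi_j\Theta$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{target}, Theorem \ref{general} applies to the pair $(\LL^\bullet,\LL')$. Cocycles pull back along functors. A natural transformation is a functor on a product with the poset $\{0<1\}$, so it induces a natural transformation of pullback functors. By (L4), the restriction $\Coc(\LL,\LL')\to\Coc(\LL^\bullet,\LL')$ is therefore a homotopy equivalence. It is compatible with $\Theta$. By (L4) and (L5),
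\[\Map(B\g,B\g')\simeq\Map(|\LL|,B\g')\simeq\Map(|\LL^\bullet|,B\g').\]
This proves the first statement.

Let $(X,c)$ be a cocycle from $\LL$ to $\LL'$, and $(X',c')$ one from $\LL'$ to $\LL''$. Define
\[X''(P)=X(P)\ltimes X'(c(P,-))=\{(x,x')\mid x\in X(P),\ x'\in X'(c(P,x))\}.\]
This is a poset of dimension less than $(\dim X+1)(\dim X'+1)$. It is acyclic, being a homotopy colimit of acyclic spaces over an acyclic poset. It is functorial in $P$, with
\[\LL\ltimes X''=(\LL\ltimes X)\times_{\LL'}(\LL'\ltimes X').\]
Let $c''$ be the second projection followed by $c'$. The pullback square shows that $f_{X'',c''}\simeq f_{X',c'}\circ f_{X,c}$. The identity functor, with each $X(P)$ a point, induces the identity map. The second statement now follows from the first.
\end{proof}

\section{The case of $p$-local finite groups}

In this section $\CC=\LL$ and $\DD=\LL'$ are finite, and $n\ge d=2\log_p|S|+3$. The category $\oo$ is then finite.

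A space has \emph{finite type} if it is weakly equivalent to a CW complex with finite skeleta. Nerves of finite categories have finite type, and so do spaces with finitely many components and finite homotopy groups. The total space of a fibration has finite type if the base and the fibres do.

An $\oo$-space whose values have finite type is weakly equivalent to a free CW complex with finite skeleta. This follows from the skeletal filtration of its bar resolution, since $\oo$ is finite. By taking mapping cylinders, any map between two such $\oo$-spaces can be replaced by a relative free CW complex with finite skeleta.

\begin{lmm}\label{finfactor}
Every map $A\to F_f$ from a diagram of finite simplicial sets factors through a diagram $A'$ of finite simplicial sets such that $\Phi A'$ is objectwise $n$-acyclic.
\end{lmm}

\begin{proof}
By Lemma \ref{fibre}, $F_f(P)^Q$ fibres over $|\Fun(\bb Q,\DD)|$, and each fibre is empty or a loop space of $\Map(BQ,B)$. By Proposition \ref{target} it has finite type. Replace $\Phi A\to\Phi F_f$ by a relative free CW complex with finite skeleta. Since $\Phi F_f$ is acyclic, the relative $(n+1)$-skeleton is $n$-acyclic. Now apply Lemma \ref{copy}.
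\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\textbf{Step 1.} (The induced map) Let $(X,c)$ be a finite $n$-cocycle, and let $\widehat X$ be the objectwise $p$-completion of $\Phi|X|$. The spaces $|X(P)^Q|$ are finite and $n$-acyclic. So they are $p$-good, and their completions are $n$-connected, with finitely generated $\Z_p$-modules as homotopy groups \cite[I.6.1, VII.3.2]{BK}.

By Lemma \ref{pd}, higher limits over $\oo$ of $\Fp$-modules vanish above degree $d$. By d\'evissage the same holds for functors to finite abelian $p$-groups. Passing to the inverse limit, it holds for functors to finitely generated $\Z_p$-modules. Since $n\ge d$, obstruction theory shows that $\holim_\oo\widehat X$ is nonempty and connected. Choose a point $s$ in it.

By (H2), the map $\Phi|X|\to\Phi M$ extends uniquely, up to homotopy, over $\widehat X$. Evaluating the extension at $s$ and restricting to $\CC$ gives a class
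\[f_{X,c}\in\pi_0\holim_\CC M=[|\CC|,B].\]
It depends only on the equivalence class of $(X,c)$.

This agrees with the construction of Section 2. Indeed, the homotopy fibre of $\Phi|X|\to\widehat X$ over $s$ is acyclic by (H1). So by Corollary \ref{factor} some cocycle maps to $(X,c)$. Any such cocycle has acyclic fixed posets by Smith theory, and therefore induces $f_{X,c}$.

\smallskip\noindent
\textbf{Step 2.} (Surjectivity) Given $f$, apply Lemma \ref{finfactor} to $\emptyset\to F_f$. The resulting map $\Pos(A')\to R$ is a finite $n$-cocycle. By $(*)$ its map to $M$ is homotopic to the constant map at $f$. The same then holds for the extension over the completion, so the induced map is $f$.

\smallskip\noindent
\textbf{Step 3.} (Injectivity) Let $(X,c)$ be a finite $n$-cocycle inducing $f$. We first construct a map $A\to|X|$ from a finite diagram, such that $\Phi A$ is $n$-acyclic and $A\to|R|$ lifts to $F_f$.

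Take the objectwise Moore--Postnikov factorisation $\widehat X\to M'\to\Phi M$ in which the first map is $(n+1)$-connected. The homotopy groups of $M'$ vanish in degrees $\le n$, and embed in those of $\Phi M$ in higher degrees. So they are finite.

Let $V$ and $\widehat V$ be the homotopy fibres of $\Phi|X|\to M'$ and $\widehat X\to M'$ over the image of $s$. The values of $V$ have finite type. The values of $\widehat V$ are $n$-connected, and $V\to\widehat V$ has acyclic fibres, so $V$ is $n$-acyclic. Apply Lemma \ref{copy}, with $U=|X|$, to a finite $(n+1)$-skeleton of $V$. This gives $A\to|X|$. By construction the map $V\to\Phi M$ is homotopic to the constant map at the image of $s$. Restricting to $\CC$ and using $(*)$, we see that $A\to|R|$ lifts to $F_f$.

Now let $(X_0,c_0)$ and $(X_1,c_1)$ both induce $f$, and choose $A_i\to|X_i|$ as above. By Lemma \ref{finfactor}, the map $A_0\amalg A_1\to F_f$ factors through a finite diagram $A'$ with $\Phi A'$ $n$-acyclic. Then
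\[X_0\longleftarrow\Pos(A_0)\longrightarrow\Pos(A')\longleftarrow\Pos(A_1)\longrightarrow X_1\]
is a chain of morphisms of finite $n$-cocycles.
\end{proof}

\section{Cocycles over Euclidean spaces}

In this section $G$ and $H$ are compact Lie groups, and subgroups are closed. We follow the plan of Section 2, but all primes must now be treated together.

\begin{defi}
Let $X$ be a $G$-space. A torus $P\le G$ is \emph{bad} for $X$ if $X^P$ is not weakly contractible. A $p$-toral subgroup $P$ that is not a torus is \emph{bad} for $X$ if $X^P$ is not $\Fp$-acyclic. No other subgroup is bad.
\end{defi}

We first attach to each map $BG\to BH$ a $G$-space without bad subgroups. We then approximate this space by a Euclidean space.

\subsection{Lifting a map over the tori}
Fix a homomorphism $\phi\colon G\to\pi_0H$. Let $\Gamma=G\times_{\pi_0H}H$, an extension of $G$ by the identity component $H_0$. Let $E$ be the universal $\Gamma$-space for the family of subgroups that meet $H_0$ trivially, and put $Y=E/H_0$. The $G$-space $Y$ classifies $\Gamma$-spaces on which $H_0$ acts freely. By \cite[Theorem 10]{LM}, for $K\le G$,
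\begin{equation}\label{LMformula}
Y^K=\coprod_\Delta E^\Delta/C_{H_0}(\Delta)\simeq\coprod_\Delta BC_{H_0}(\Delta).
\end{equation}
Here $\Delta$ runs over the $H_0$-conjugacy classes of subgroups of $\Gamma$ that map isomorphically onto $K$. If $K$ is a torus, then $\Delta$ is the graph of a homomorphism $K\to H_0$, and its centraliser in $H_0$ is connected. So in that case the components of $Y^K$ are simply connected.

The Borel construction $Y_{hG}$ is $B\Gamma$. Hence $Y^{hG}$ is the homotopy fibre of $\Map(BG,BH)\to\Map(BG,B\pi_0H)$ over $B\phi$.

By \cite{El} we may identify $G$-spaces with diagrams on the topological orbit category. Let $\TT$ be its full subcategory on the orbits $G/K$ with $K$ a torus. Write $\Map_\TT$ for the derived mapping space of diagrams on $\TT$, and put $\Lambda(V)=\Map_\TT(*,V)$.

\begin{prop}\label{tori}
Restriction to the free orbit induces a bijection $\pi_0\Lambda(Y)\to\pi_0Y^{hG}$.
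\end{prop}

\begin{proof}
\textbf{Step 1.} (Rational diagrams) We show that $\Lambda(U)$ is nonempty and simply connected whenever $U$ is a diagram of simply connected rational spaces.

Let $T$ be a maximal torus of $G$, let $W=N_G(T)/T$, and let $D=G/T\times_WEW$. For a torus $K$, the space $D^K$ is equivalent to the space of maximal tori containing $K$. This is the quotient of the connected group $C_G(K)_0$ by a maximal torus normaliser, so it is $\Q$-acyclic. By (H2),
\[\Lambda(U)\simeq\Map_\TT(D,U)\simeq U(G/T)^{hW}.\]
Since $W$ is finite, the claim follows.

\smallskip\noindent
\textbf{Step 2.} (The components of $\Lambda(Y)$) We have $\Lambda(Y)=\coprod_V\Lambda(V)$, where $V$ runs over the subdiagrams that consist of one component of each $Y^K$. Put $\widehat V=\prod_pV\pcom$. The arithmetic square \cite[VI.8]{BK} expresses $V$ as the homotopy pullback of $\widehat V\to\widehat V_\Q\leftarrow V_\Q$. By Step 1,
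\[\pi_0\Lambda(V)\cong\prod_p\pi_0\Lambda(V\pcom).\]

Regard $Y\pcom\simeq(BH_0)\pcom$ as a space with a homotopy coherent $G$-action. Its right Kan extension from the free orbit to $\TT$ has values $(Y\pcom)^{hK}\simeq\Map(BK,(BH_0)\pcom)$, and has homotopy limit $(Y\pcom)^{hG}$. By Theorem \ref{DZN}(b), $V\pcom$ is equivalent to a subdiagram of components of this extension. Hence $\Lambda(V\pcom)$ is the union of those components of $(Y\pcom)^{hG}$ whose restrictions to all tori are the ones prescribed by $V$.

\smallskip\noindent
\textbf{Step 3.} (The components of $Y^{hG}$) We show that $\pi_0Y^{hG}\to\prod_p\pi_0(Y\pcom)^{hG}$ is injective.

The spaces $Y_\Q$ and $\widehat Y_\Q$ have finitely many nonzero homotopy groups, all in even degrees. The cohomology of $BG$ with coefficients in any $\Q[\pi_0G]$-module vanishes in odd degrees. So the homotopy fixed point spaces of all their Postnikov stages have simply connected components. Consequently the lifts of a component through stage $j$, if there are any, form a torsor under $H^j(BG;\pi_j)$.

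Each map $H^j(BG;\pi_jY_\Q)\to H^j(BG;\pi_j\widehat Y_\Q)$ is injective, since the map of coefficients is split injective. By induction on $j$, the map $\pi_0(Y_\Q)^{hG}\to\pi_0(\widehat Y_\Q)^{hG}$ is injective. The claim now follows from the arithmetic square.

\smallskip\noindent
\textbf{Step 4.} (Conclusion) Let $f\in\pi_0Y^{hG}$. By Theorem \ref{DZN}(b), its restriction to a torus $K$ comes from exactly one component of $Y^K$. These components form a subdiagram $V$, and any preimage of $f$ lies in $\Lambda(V)$. By Step 2, exactly one element of $\pi_0\Lambda(V)$ has the same completions as $f$. By Step 3 it maps to $f$.
\end{proof}

Let $Y'$ be the right Kan extension of $Y|_\TT$ to the whole orbit category, so that $\Map_G(X,Y')\simeq\Map_\TT(X,Y)$. A point $s\in\Lambda(Y)$ is a $G$-fixed point of $Y'$. Let $F_s$ be the homotopy fibre of $Y\to Y'$ over it. A $G$-map $X\to Y$ lifts to $F_s$ exactly when its restriction to $\TT$ is homotopic to the constant map at $s$.

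\begin{prop}\label{nobad}
No subgroup of $G$ is bad for $F_s$.
\end{prop}

\begin{proof}
For tori this is immediate. Let $P$ be $p$-toral, and put $\pi=P/P_0$. For every torus $K$, the group $\pi$ acts freely on $(G/P_0)^K$ with quotient $(G/P)^K$. Hence $(Y')^P\simeq(Y^{P_0})^{h\pi}$. So $F_s^P$ is a homotopy fibre of $Y_1^\pi\to Y_1^{h\pi}$, for some $\pi$-invariant component $Y_1=E^\Delta/C$ of $Y^{P_0}$. Here $C=C_{H_0}(\Delta)$.

Let $\Gamma_P$ be the preimage of $P$ in $\Gamma$, and put $\widetilde C=N_{\Gamma_P}(\Delta)/\Delta$. Since $Y_1$ is invariant, there is an extension $1\to C\to\widetilde C\to\pi\to1$. The space $E^\Delta$ is the universal $\widetilde C$-space for the subgroups that meet $C$ trivially. Thus $Y_1^\pi$ is given by formula \eqref{LMformula} for this extension, and $Y_1^{h\pi}$ is the space of sections of $B\widetilde C\to B\pi$.

It follows that $Y_1^\pi\to Y_1^{h\pi}$ is obtained from
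\[\coprod_{\rho\in\Rep(\pi,\widetilde C)}BC_{\widetilde C}(\rho)\longrightarrow\Map(B\pi,B\widetilde C)\]
by taking homotopy fibres over the identity in $\Map(B\pi,B\pi)$. By Theorem \ref{DZN}(a), its homotopy fibres are $\Fp$-acyclic.
\end{proof}

\subsection{Finite dimensional approximation}
Call a $G$-space \emph{tame} if it is $G$-homotopy equivalent to a countable, finite dimensional $G$-CW complex with finitely many orbit types.

\begin{lmm}\label{tame}
A $G$-space is tame if and only if it is $G$-homotopy equivalent to a smooth $G$-manifold with finitely many orbit types.
\end{lmm}

\begin{proof}
Such manifolds are tame by \cite{Il}. Conversely, let $X$ be a complex as in the definition. Replacing it by a telescope of finite subcomplexes, we may assume that it is locally finite. By Jaworowski's theorem \cite[Section 5.2]{tD}, it is then an equivariant retract of an invariant open subset $U$ of a representation $V$.

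Let $e\colon U\to U$ be a smooth $G$-map that is $G$-homotopic to the retraction. Let $\beta$ be an equivariant diffeomorphism from $V$ to its open unit ball. Let $\epsilon(x)>0$ be a smooth invariant function smaller than the distance from $e(x)$ to $V\setminus U$. Then
\[(x,v)\longmapsto(e(x)+\epsilon(x)\beta(v),\,x)\]
is a smooth equivariant open embedding of $U\times V$ in itself. The direct limit of its iterates is a smooth $G$-manifold with finitely many orbit types. It is $G$-homotopy equivalent to the telescope of $e$, and hence to $X$.
\end{proof}

Such a manifold embeds equivariantly in a representation, by Mostow's theorem \cite[II.10]{Br}. It follows that tameness is preserved by restriction to subgroups, and that $X^P$ is a tame $N_G(P)/P$-space when $X$ is tame.

For a compact Lie group $W$ and a $W$-space $A$, write $\Psi A$ for the $\pi_0W$-space $(EW\times A)/W_0$. The next proof uses Quillen's reduction to diagonal matrices \cite{Qu}.

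\begin{lmm}\label{bounded}
Let $A$ be a tame $W$-space. Assume one of the following.
\begin{enumerate}[\rm(a)]
\item $k=\Fp$, and $A^Q$ is $\Fp$-acyclic for every nontrivial elementary abelian $p$-subgroup $Q\le W$.
\item $k=\Z$, the condition in {\rm(a)} holds for every $p$, and $A^Q$ is $\Q$-acyclic for every nontrivial torus $Q\le W$.
\end{enumerate}
Then $C=C_*(\Psi(*),\Psi A;k)$ has finite projective dimension over $k[\pi_0W]$.
\end{lmm}

\begin{proof}
We may assume that $A$ is a manifold. Embed $W$ in a unitary group $U$. Put $A_1=U\times_WA$, $A_0=U/W$ and $r=\dim A+\dim U+1$. For a $k[\pi_0W]$-module $L$ we have
\[H_i(C\otimes_{k[\pi_0W]}L)=H_i((A_0)_{hU},(A_1)_{hU};L).\]
We claim that this group vanishes for $i>r$.

Suppose first that $L$ is a vector space over a prime field $\kappa$. Let $D\le U$ be the diagonal torus if $\kappa=\Q$, and its subgroup of exponent $p$ if $\kappa=\Fp$. The map $H^*(BD;\kappa)\to H^*(U/D;\kappa)$ is onto. So by the Leray--Hirsch theorem it suffices to prove the claim with $D$ in place of $U$.

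Let $Q$ range over the nontrivial subtori of $D$ if $\kappa=\Q$, and over its nontrivial subgroups otherwise. Put $A_j^s=\bigcup_QA_j^Q$. Finitely many $Q$ suffice to form these unions, and $A_j^Q\cap A_j^{Q'}=A_j^{QQ'}$. Each map $A_1^Q\to A_0^Q$ is a fibre bundle, whose fibre over $uW$ is the $\kappa$-acyclic space $A^{u^{-1}Qu}$. By Mayer--Vietoris, $A_1^s\to A_0^s$ is an isomorphism on homology with coefficients in any local system of $\kappa$-vector spaces on $A_0^s$. The same then holds for the Borel constructions.

Outside $A_j^s$, the group $D$ acts freely if $\kappa=\Fp$, and with finite stabilisers if $\kappa=\Q$. So $H_i((A_j)_{hD},(A_j^s)_{hD};L)=0$ for $i>\dim A_j$. This proves the claim for such $L$.

In case (b), the claim follows for torsion modules by extensions and direct limits. For torsion free $L$ it follows from the sequence $L\to L\otimes\Q\to L\otimes\Q/\Z$. Hence it holds for all $L$.

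We may take $C$ to be a complex of countable free modules. By the claim, $C$ is exact above degree $r$, and the cokernel of $C_{r+1}\to C_r$ is flat. A countably presented flat module is a sequential colimit of free modules, so it has projective dimension at most one.
\end{proof}

\begin{prop}\label{approx}
Let $F$ be a $G$-space without bad subgroups. Every $G$-map $X\to F$ with $X$ tame factors, up to $G$-homotopy, through a contractible tame $G$-space.
\end{prop}

\begin{proof}
Define the \emph{size} of a subgroup $P$ to be the pair $(\dim P,|\pi_0P|)$, ordered lexicographically. Sizes are well ordered, and proper subgroups have smaller size.

\smallskip\noindent
\textbf{Step 1.} (The largest bad subgroups) We may assume that $X$ is an invariant subspace of a representation $V$. For $P\le G$, let $\bar P$ be the pointwise stabiliser of $V^P$. All groups between $P$ and $\bar P$ have the same fixed set in $X$. The groups $\bar P$ are isotropy groups of $V^{\oplus\dim V}$, so they form finitely many conjugacy classes.

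If $P$ is a bad torus, then a maximal torus of $\bar P$ containing it is bad. If $P$ is any other bad $p$-toral subgroup, then a maximal $p$-toral subgroup of $\bar P$ containing it is bad. So there are finitely many conjugacy classes of bad subgroups whose members contain all the others. Hence, if bad subgroups exist, their size has a maximum, and it is attained by finitely many conjugacy classes.

\smallskip\noindent
\textbf{Step 2.} (Removing one class) Let $P$ be bad of maximal size. Put $W=N_G(P)/P$ and $A=X^P$. Let $k=\Z$ if $P$ is a torus, and let $k=\Fp$ if $P$ is $p$-toral and not a torus. The preimages in $N_G(P)$ of the groups $Q$ in Lemma \ref{bounded} are $p$-toral groups or tori, respectively. They are larger than $P$, so they are not bad, and that lemma applies.

Since $F^P$ is $k$-acyclic, $C_*(\Psi F^P,\Psi A;k)$ has finite projective dimension. Apply Lemma \ref{wall} to $\Psi A\to\Psi F^P$, with $m\ge2$. Each of the resulting free $\pi_0W$-cells lifts along the principal $W_0$-bundle $EW\times F^P\to\Psi F^P$, and so determines a free $W$-cell over $F^P$. Proceeding by skeleta, we obtain a factorisation $A\to A'\to F^P$. Here $A'$ is obtained from $A$ by attaching free $W$-cells of bounded dimension, and $\Psi A'\to\Psi F^P$ is a $2$-connected $k$-homology equivalence.

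The space $A'$ is the fibre of $\Psi A'\to BW_0$. By (H1) it is $k$-acyclic. If $P$ is a torus, then $F^P$ is weakly contractible, so $\Psi A'\to BW_0$ is a weak equivalence and $A'$ is contractible.

We may assume that only countably many cells are attached. To see this, choose subcomplexes $A=A_0\subseteq A_1\subseteq\cdots$ of $A'$, each with countably many cells outside $A$, such that each inclusion is zero on reduced $k$-homology. If $P$ is a torus, choose the inclusions to be trivial on homotopy groups as well. Then replace $A'$ by their union.

Attach the corresponding cells $G/P\times D^i$ to $X$. We obtain a tame $G$-space $X'$ over $F$ with $(X')^P=A'$. So $P$ is not bad for $X'$. Only the fixed sets of subgroups conjugate into $P$ have changed.

\smallskip\noindent
\textbf{Step 3.} (Conclusion) By Step 1, finitely many applications of Step 2 lower the maximal size of a bad subgroup. So the process ends with a tame $G$-space that has no bad subgroups. The trivial group is a torus, so this space is contractible.
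\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Say that a Euclidean cocycle has \emph{type} $\phi$ if $c(g,x)$ lies in the component $\phi(g)$ for all $g$ and $x$. Every Euclidean cocycle has a type. One of type $\phi$ makes $\R^n\times H_0$ a $\Gamma$-space, by $(g,h)(x,y)=(gx,c(g,x)yh^{-1})$. It therefore gives a $G$-map $\R^n\to Y$.

Conversely, let $X\to Y$ be a $G$-map with $X$ tame and contractible. By Lemma \ref{tame} we may take $X$ to be a smooth manifold. After multiplying by $\R^5$ with the trivial action, it is diffeomorphic to a Euclidean space \cite{St}. The equivariant bundle over $X$ may be taken to be smooth, by equivariant smooth approximation \cite[VI.4]{Br}. It is trivial as an ordinary bundle, and a smooth trivialisation gives a Euclidean cocycle of type $\phi$.

Now let $f\colon BG\to BH$ be given. Choose $\phi$ so that $f$ lifts to $Y^{hG}$. By Proposition \ref{tori} the lift comes from some $s\in\Lambda(Y)$. By Propositions \ref{nobad} and \ref{approx} there is a $G$-map $X\to F_s$ with $X$ tame and contractible. On the free orbit, the composite $X\to Y$ is homotopic to the constant map at $s$. So the corresponding Euclidean cocycle induces $f$.

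An equivariant pullback of bundles does not change the induced map. Conversely, let $c_0$ and $c_1$ be cocycles over Euclidean spaces $X_0$ and $X_1$ that induce homotopic maps. A homotopy projects to a path in $\Map(BG,B\pi_0H)$, given by an element of $\pi_0H$. Conjugate $c_1$ by a suitable element of $H$, which does not change its bundle up to isomorphism. We may then assume that both cocycles have type $\phi$ and define the same class in $\pi_0Y^{hG}$.

For each torus $K$, the space $X_i^K$ is $\Z$-acyclic by Smith theory, since there are finitely many orbit types \cite[Chapter III]{Br}. The components of $Y^K$ are simply connected. So by (H2), the restriction of $X_i\to Y$ to $\TT$ is homotopic to the constant map at some $s_i\in\Lambda(Y)$. By Proposition \ref{tori} we may take $s_0=s_1=s$.

Then $X_0\amalg X_1\to Y$ lifts to $F_s$. By Proposition \ref{approx} it factors, up to $G$-homotopy, through a contractible tame $G$-space. This space gives the third cocycle.
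\end{proof}

\section{Some consequences and examples}

By the Segal conjecture, stable maps between classifying spaces of finite groups are described by virtual bisets, suitably completed \cite{LMM}. Unstable maps are described by complexes of bisets.

\begin{cor}
Let $G$ and $H$ be finite groups. Every map $BG\to BH\pcom$ is induced by a finite dimensional $(G\times H)$-complex $E$, on which $H$ acts freely with $\Fp$-acyclic quotient, through the diagram $BG\leftarrow(E/H)_{hG}\to BH$.
\end{cor}

\begin{proof}
Apply Proposition \ref{pi0} with $\CC=\bb G$ and $\DD=\bb H$. Let $E$ be the equivariant $H$-covering of $|X|$ defined by the cocycle.
\end{proof}

Theorem \ref{C} with $H=O(m)$ or $U(m)$ gives the following. No stabilisation or passage to virtual bundles is involved.

\begin{cor}
Let $G$ be a compact Lie group. Every real or complex vector bundle over $BG$ is the Borel construction of a smooth $G$-vector bundle over a Euclidean space. \qed
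\end{cor}

The last two examples show that the acyclic spaces in Theorems \ref{A} and \ref{C} cannot be taken to be compact.

\begin{ex}\label{ex1}
Let $p=3$ and $H=(C_3\times\mathbb F_9)\rtimes C_4$, where a generator of $C_4$ inverts $C_3$ and multiplies $\mathbb F_9$ by a square root of $-1$. The linking systems of $\Sigma_3$ and $H$ are $\bb\Sigma_3$ and $\bb H$. The subgroup $C_3\rtimes C_4$ of $H$ maps onto $\Sigma_3$ by a mod $3$ equivalence. So there is a map $f\colon(B\Sigma_3)^\wedge_3\to BH^\wedge_3$ that extends the inclusion of $C_3$.

Suppose that $f$ is induced by a cocycle on a finite acyclic poset $X$. Then $X^{C_3}$ is finite and acyclic, so an involution has a fixed point on it. At this point the cocycle restricts to a homomorphism $\Sigma_3\to H$ inducing $f$. It maps $C_3$ onto the normal subgroup $C_3$ of $H$. This is impossible, since every involution in $H$ centralises that subgroup. In particular, $f$ is not induced by a functor between the linking systems.
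\end{ex}

\begin{ex}\label{ex2}
Let $\psi^3\colon BSO(3)\to BSO(3)$ be the unstable Adams operation of degree $3$ \cite{JMO}. By Theorem \ref{C} it is induced by a smooth cocycle $SO(3)\times\R^n\to SO(3)$.

It is not induced by a cocycle over a disc. Indeed, in any smooth action on a disc the subgroup $A_4$ has a fixed point, because the fixed set of its Klein four subgroup has Euler characteristic one. So $\psi^3|_{BA_4}$ would be induced by a homomorphism. By Theorem \ref{DZN}(a), this homomorphism would kill the elements of order three but not those of order two. This is impossible, since the elements of order three generate $A_4$.
\end{ex}

\end{document}
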